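\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of the smoothing theorem]{A short proof that the Bartnik boundary conditions can be smoothed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a region $\Omega$ be joined along a corner to an asymptotically flat 3-manifold, with nonnegative scalar curvature on both sides and, distributionally, on the corner. Jauregui proved that if $\Omega$ is locally extendable, the corner can be smoothed while keeping $\Omega$ fixed and the scalar curvature nonnegative, with arbitrarily small changes to the metric and the ADM mass. We give a short, self-contained proof, which consists of adding two explicit tensors to the metric. No partial differential equation is solved, and no gluing or deformation theorem is quoted. We also shorten the proof that the three usual boundary conditions give the same Bartnik mass for strictly outward-minimizing extensions.
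\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of J.~Jauregui's smoothing theorem \cite{Jau} for the extensions that enter Bartnik's quasi-local mass. R.~Bartnik \cite{Ba1} measures the mass of a compact region by minimizing the ADM mass over asymptotically flat (AF) manifolds of nonnegative scalar curvature that extend it. Some authors ask the extension to join the region smoothly, while others allow a corner, and the smoothing theorem is what connects these conventions. We use the terminology of \cite{Jau}.

\begin{definition}
A compact, connected Riemannian 3-manifold $(\Omega,g_-)$ is an \emph{allowable region} if its scalar curvature is nonnegative and its boundary is nonempty and connected, with outward mean curvature $H_->0$. It is \emph{extendable} if it embeds isometrically in the interior of a 3-manifold $(U,\tilde g)$ of nonnegative scalar curvature, called a \emph{local extension}.
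\end{definition}

\begin{definition}
An \emph{admissible extension} of $(\Omega,g_-)$ is a smooth AF 3-manifold $(M,g_+)$ of nonnegative scalar curvature, whose boundary $\Sigma$ is identified isometrically with $\partial\Omega$, and which is of one of the following types:
\begin{itemize}
\item \emph{Type 1}: $g_-$ and $g_+$ form a smooth metric on $M\cup\Omega$;
\item \emph{Type 2}: $H_-=H_+$;
\item \emph{Type 3}: $H_-\geq H_+$.
\end{itemize}
Here $H_+$ is the $g_+$-mean curvature of $\Sigma$ for the normal pointing into $M$. As usual, the smooth structure of $M\cup\Omega$ along $\Sigma$ is given by Fermi coordinates on the two sides.
\end{definition}

Each type is contained in the next, and only an extendable region can have a Type 1 admissible extension. The main theorem of \cite{Jau} says that Type 3 can then be approximated by Type 1.

\begin{thm}[{\cite[Theorem 3]{Jau}}]
\label{thm_main}
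Let $(M,g_+)$ be a Type 3 admissible extension of an extendable allowable region $(\Omega,g_-)$. For every $\epsilon>0$ and every open set $W\subset M$ containing $\Sigma$, the region has a Type 1 admissible extension $(M,\hat g)$ with
\begin{enumerate}
\item[(i)] $\|\hat g-g_+\|_{C^0(M)}<\epsilon$,
\item[(ii)] $\|\hat g-g_+\|_{C^2_{-1}(M\setminus W)}<\epsilon$,
\item[(iii)] $|m_{ADM}(\hat g)-m_{ADM}(g_+)|<\epsilon$.
\end{enumerate}
\end{thm}

The weighted norm in (ii) is recalled in section \ref{sec_prelim}. The proof occupies sections \ref{sec_local} and \ref{sec_proof}.

\begin{remark}
Our proof of Theorem \ref{thm_main} uses neither the positivity of $H_-$ nor the connectedness of $\Sigma$.
\end{remark}

For $i=1,2,3$, let $m_B^{(i)}(\Omega,g_-)$ be the infimum of the ADM mass over the Type $i$ admissible extensions in which $\Sigma$ is strictly outward-minimizing. In section \ref{sec_equiv} we use the same construction to reprove the principal application in \cite{Jau}.

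\begin{thm}[{\cite[Theorem 5]{Jau}}]
\label{thm_equal}
The masses $m_B^{(1)}$, $m_B^{(2)}$ and $m_B^{(3)}$ agree on every extendable allowable region.
\end{thm}

\medskip
\paragraph{\emph{Prior results:}}
Corners were smoothed by P.~Miao \cite{Mi1} using mollification and a conformal change, and by D.~McFeron and G.~Sz\'ekelyhidi \cite{McSz} using Ricci flow. Both methods alter $\Omega$. S.~McCormick \cite{Mc1} keeps $\Omega$ fixed under additional convexity and non-staticity hypotheses; see also the survey \cite{Mc2}.

The only proof of Theorem \ref{thm_main} in full that we know of is Jauregui's. It has four stages.
\begin{enumerate}
\item[(1)] The local extension is deformed to have positive scalar curvature off $\Omega$.
\item[(2)] Two elliptic problems on $M$, with a dilation of the end, make the scalar and mean curvature inequalities for $g_+$ strict at $\Sigma$.
\item[(3)] The corner is moved to a nearby surface, where both scalar curvatures are positive, and the metrics are matched again there.
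\item[(4)] The new corner is removed by a theorem of S.~Brendle, F.~Marques and A.~Neves \cite[Theorem 5]{BMN}. The proof of that theorem joins a concave profile to a logarithmic cut-off on an exponentially smaller scale.
\end{enumerate}
Stages (1) and (3) are needed because (4) may lose a little scalar curvature, and $\tilde g$ may have none to spare. Later gluing theorems of C.~B\"ar and B.~Hanke \cite{BH}, P.~Reiser and D.~Wraith \cite{RW}, and H.~Frerichs \cite{Fr} go much further than \cite{BMN} in other directions. They concern strict curvature inequalities, however, so using them here would call for similar preparation.

We replace (1), (3) and (4), including the proof of the theorem quoted in (4), by Lemma \ref{lemma_collar}. The ansatz $g+f(t)T$ with $f$ concave comes from \cite{BMN}, as does the idea of comparing the result with one metric near $\Sigma$ and with the other farther out. Our observation is that if $-f''$ is a bump that first rises and then falls, the favorable term in the scalar curvature dominates the errors near $\Sigma$ \emph{pointwise}. Nothing is then lost on the side of $\tilde g$, and no logarithmic cut-off is needed. The inequality behind this, $\int_0^t\beta\leq t\beta(t)$ for increasing $\beta$, is used for stage (1) in \cite[Lemma 9]{Jau}. Stage (2), which goes back to Miao \cite{Mi2}, is replaced by an explicit first-order perturbation in Lemma \ref{lemma_strict}.

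\section{Preliminaries}
\label{sec_prelim}

We write $R(g)$ for scalar curvature. A connected, orientable Riemannian 3-manifold $(M,g)$ with compact boundary is \emph{asymptotically flat} if $R(g)$ is integrable and the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$, with
$$|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2g_{ij}|=O(r^{-p}),\qquad r=|x|.$$
We fix the chart and the rate $p\in(\frac12,1)$. The \emph{ADM mass} is the limit
\begin{equation}
\label{eqn_adm}
m_{ADM}(g)=\frac1{16\pi}\lim_{r\to\infty}\int_{|x|=r}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}\,dA,
\end{equation}
which exists for every AF metric \cite{Ba0}. Let $\sigma\geq1$ be a smooth function on $M$ equal to $r$ near infinity. For a tensor $h$, set
$$\|h\|_{C^2_{-1}}=\sum_{j=0}^2\sup\,\sigma^{1+j}|\nabla^jh|,$$
computed with any fixed metric that has the decay above. Different choices give equivalent norms.

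We need two standard formulas. First, in Fermi coordinates a metric takes the form $g=dt^2+\gamma_t$ on $[0,t_0]\times\Sigma$. With primes denoting $t$-derivatives, the slices $\Sigma_t$ have mean curvature $H(g)=\frac12\tr_\gamma\gamma'$, and the Gauss and Riccati equations give
\begin{equation}
\label{eqn_R}
R(g)=R(\gamma_t)-\tr_\gamma\gamma''+\tfrac34|\gamma'|_\gamma^2-\tfrac14(\tr_\gamma\gamma')^2.
\end{equation}
Second, the linearization of scalar curvature at $g$ is \cite[Theorem 1.174]{Be}
\begin{equation}
\label{eqn_L}
Lh=\Div\Div h-\Delta\tr h-\langle\Ric,h\rangle.
\end{equation}

\section{Local interpolation with nonnegative scalar curvature}
\label{sec_local}

The next lemma removes the corner. Note that $R(\tilde g)$ is allowed to vanish.

\begin{lemma}
\label{lemma_collar}
Let $\Sigma$ be a closed surface, and let $g=dt^2+\gamma_t$ and $\tilde g=dt^2+\tilde\gamma_t$ be smooth metrics on $[0,t_0]\times\Sigma$ with $R(g)>0$ and $R(\tilde g)\geq0$. Suppose that $\tilde\gamma_0=\gamma_0$ and that $H(\tilde g)>H(g)$ at $t=0$. Then for all small $\delta>0$ there is a smooth metric $\hat g_\delta$ of nonnegative scalar curvature that equals $\tilde g$ near $t=0$, equals $g$ near $t=t_0$, and satisfies $\|\hat g_\delta-g\|_{C^0}=O(\delta)$.
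\end{lemma}

\begin{proof}
Write $\tilde g=g+tT$, where $T$ is a smooth tensor tangential to the slices. At $t=0$ we have $\tr_gT=2(H(\tilde g)-H(g))>0$.

Choose a smooth function $\beta\geq0$ of integral $1$, compactly supported in $(0,2\delta)$, that is \emph{nondecreasing on $[0,\delta]$ and nonincreasing on $[\delta,2\delta]$}. Define $f$ by
$$f''=-\beta,\qquad f(0)=0,\qquad f'(0)=1.$$
Then $f=t$ near $0$, $f$ is constant for $t\geq2\delta$, $0\leq f'\leq1$, and $0\leq f\leq2\delta$. Fix a cut-off function $\zeta(t)$, independent of $\delta$, equal to $1$ on $[0,t_0/2]$ and to $0$ near $t_0$. For small $\delta<t_0/4$, put
\begin{equation}
\label{eqn_ghat}
\hat g=\hat g_\delta=g+\zeta fT.
\end{equation}
Only the sign of $R(\hat g)$ requires proof. For $t\geq2\delta$, the difference $\hat g-g$ is the fixed tensor $\zeta T$ times a constant of size $O(\delta)$, so $R(\hat g)=R(g)+O(\delta)>0$.

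For $t\leq2\delta$ we can write $\hat g=\bar g+\phi T$ in two ways:
$$(\bar g,\phi)=(\tilde g,\,f-t)\qquad\text{or}\qquad(\bar g,\phi)=(g,\,f).$$
In both, $\phi''=-\beta$, $|\phi'|\leq1$ and $|\phi|\leq2\delta$. Substitute into \eqref{eqn_R}. The only term containing $\phi''$ is $-\phi''\tr_{\hat g}T$, and the remaining terms differ from those of $R(\bar g)$ by $O(|\phi|+|\phi'|)$. For small $\delta$, the trace $\tr_{\hat g}T$ has a uniform positive lower bound on this region. Hence
\begin{equation}
\label{eqn_key}
R(\hat g)\geq R(\bar g)+c\beta-C\big(|\phi|+|\phi'|\big),
\end{equation}
with $c,C>0$ independent of $\delta$.

On $[0,\delta]$ use the first choice. Since $\beta$ is nondecreasing there, we have $|\phi'(t)|=\int_0^t\beta\leq\delta\beta(t)$ and $|\phi(t)|\leq\delta^2\beta(t)$. So for small $\delta$,
$$R(\hat g)\geq R(\tilde g)+(c-C\delta-C\delta^2)\beta\geq0.$$
On $[\delta,2\delta]$ use the second choice. Since $\beta$ is nonincreasing there, we have $|\phi'(t)|=\int_t^{2\delta}\beta\leq\delta\beta(t)$. So for small $\delta$,
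\[
R(\hat g)\geq R(g)-2C\delta+(c-C\delta)\beta>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

To apply Lemma \ref{lemma_collar}, we need the inequalities $R(g_+)\geq0$ and $H_-\geq H_+$ to be strict. We arrange this by adding to $g_+$ a small multiple of a fixed tensor. The local extension is then used exactly as it is given.

\subsection{Making the inequalities strict}
The tensor has two parts. One is conformal and raises scalar curvature on a large compact set. It is obtained by exponentiating a function without critical points, a device familiar from Carleman estimates (cf.\ \cite{FI}). The other is radial and pays for cutting off the first. It is the linearization of a Schwarzschild metric whose mass increases with the radius, in the spirit of the quasi-spherical metrics of \cite{Ba2,ST}.

\begin{lemma}
\label{lemma_strict}
Let $(M,g)$ be a smooth AF 3-manifold with $R(g)\geq0$ and nonempty boundary $\Sigma$, and let $\eta\in C^\infty(\Sigma)$. There is a smooth symmetric 2-tensor $h$ with $\|h\|_{C^2_{-1}(M)}<\infty$ such that
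\begin{enumerate}
\item[(a)] $h=\psi g$ near $\Sigma$, where $\psi=0$ and $\partial_t\psi=\eta$ on $\Sigma$;
\item[(b)] for all small $s>0$, the metric $g_s=g+sh$ is AF and $R(g_s)>0$.
\end{enumerate}
Moreover, $g_s=g$ and $H(g_s)=H(g)+s\eta$ on $\Sigma$, and $m_{ADM}(g_s)=m_{ADM}(g)+O(s)$.
\end{lemma}

\begin{proof}
\emph{The radial part.} On the end, let $\theta=r^{-1}dr^2$. For a function $u=u(r)$, formula \eqref{eqn_L} and the product rule give
$$L(u\theta)=\langle\nabla^2u,\,\theta-(\tr\theta)g\rangle+2\langle du,\,\Div\theta-d\tr\theta\rangle+uL\theta.$$
Here $\nabla^2u=u''dr^2+u'\nabla^2r$, and the coefficient of $u''$ is $r^{-1}(|dr|^4-|dr|^4)=0$. Thus
$$L(u\theta)=Pu'+Qu,$$
where $P$ and $Q=L\theta$ do not depend on $u$. For the Euclidean metric,
$$\langle\nabla^2r,\,\theta-(\tr\theta)g\rangle=-2r^{-2},\qquad \Div\theta-d\tr\theta=2r^{-2}dr,$$
and the latter is divergence-free, so $P=2r^{-2}$ and $Q=0$. For our AF metric it follows that $P=2r^{-2}+O(r^{-2-p})$ and $Q=O(r^{-3-p})$. Since $p>\frac12$, we can fix a large $\rho$ such that $P\geq r^{-2}$ and $|Q|\leq r^{-7/2}$ for $r\geq\rho$. Take
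$$u=\exp\big(-4(r-\rho)^{-1/2}\big)\qquad\text{for }r>\rho.$$
Then $k=u\theta$ extends smoothly by zero to $M$, with $\|k\|_{C^2_{-1}}<\infty$ and $Lk=O(r^{-7/2})$. Because $u'=2(r-\rho)^{-3/2}u\geq2r^{-3/2}u$, we have $Lk\geq r^{-7/2}u$ for $r>\rho$. So, with $D$ the compact set $M\setminus\{r>\rho+1\}$,
\begin{equation}
\label{eqn_Lk}
Lk\geq0\ \text{ on }M,\qquad Lk\geq e^{-4}r^{-7/2}\ \text{ on }M\setminus D.
\end{equation}

\emph{The conformal part.} Take a Morse function $\tau\geq0$ on $M$ equal to $t$ near $\Sigma$ and to $r$ near infinity. It has finitely many critical points. Since $M$ is connected, a diffeomorphism compactly supported in the interior moves them all out of $D$, so we may assume $d\tau\neq0$ on $D$. For $a>0$, the function $w=e^{a\tau}-1-a\tau$ vanishes on $\Sigma$ along with its gradient, and
$$\Delta w=a^2e^{a\tau}|d\tau|^2+a(e^{a\tau}-1)\Delta\tau\geq ae^{a\tau}\big(a|d\tau|^2-|\Delta\tau|\big).$$
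This tends to $+\infty$ uniformly on $D$ as $a\to\infty$. Fix any smooth $\psi_0$ with $\psi_0=0$ and $\partial_t\psi_0=\eta$ on $\Sigma$. Taking $a$ large and cutting off $\psi_0-w$ outside $D$, we obtain a compactly supported function $\psi$ with the boundary values in (a) and with $\Delta\psi<0$ on $D$.

\emph{The sum.} Let $h=\lambda k+\psi g$ for a constant $\lambda>0$, so that (a) holds. By \eqref{eqn_L},
$$Lh=F-\psi R(g),\qquad\text{where }F=\lambda Lk-2\Delta\psi.$$
By \eqref{eqn_Lk}, $F>0$ on $D$. Since $\psi$ has compact support, \eqref{eqn_Lk} also lets us fix $\lambda$ so large that $F\geq r^{-7/2}$ off $D$. Thus $c\sigma^{-7/2}\leq F\leq C\sigma^{-7/2}$ on $M$ for some $c,C>0$. For small $s$, the second $s$-derivative of $R(g_s)$ is bounded by a constant times
$$|h||\nabla^2h|+|\nabla h|^2+|\Ric||h|^2=O(\sigma^{-4}).$$
Taylor's theorem therefore gives, uniformly on $M$,
$$R(g_s)=(1-s\psi)R(g)+sF+O(s^2\sigma^{-4}).$$
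For small $s>0$ this is positive and integrable. The metric $g_s$ has the required decay because $p<1$, and (b) follows.

The boundary metric and mean curvature are read off from $g_s=(1+s\psi)g$ near $\Sigma$. The mass estimate holds because \eqref{eqn_adm} is linear in the metric and $\partial h=O(r^{-2})$.
\end{proof}

\begin{remark}
The corresponding step \cite[Lemma 10]{Jau} uses a conformal factor that tends to a constant less than $1$, followed by a dilation $x\mapsto bx$ of the end. This introduces the difference $g_{ij}(bx)-g_{ij}(x)$, for which asymptotic flatness alone gives the rate $r^{-p}$ rather than the rate $r^{-1}$ needed in (ii). The radial tensor $k$ makes the dilation unnecessary.
\end{remark}

\subsection{Completing the proof of Theorem \ref{thm_main}}
\label{ss_proof}
Apply Lemma \ref{lemma_strict} to $g_+$ with $\eta=-1$. Fix $s>0$ so small that $g=g_++sh$ is AF, $R(g)>0$, and
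$$\|g-g_+\|_{C^2_{-1}(M)}<\epsilon/2,\qquad|m_{ADM}(g)-m_{ADM}(g_+)|<\epsilon.$$
On $\Sigma$ we have $g=g_+$ and $H(g)=H_+-s<H_-$.

For small $t_0$, Fermi coordinates for $g$ identify $[0,t_0]\times\Sigma$ with a collar of $\Sigma$ contained in $W$. Fermi coordinates in a local extension $(U,\tilde g)$ identify the same product with a collar on the outer side of $\partial\Omega$. On this product, $g$ and $\tilde g$ satisfy the hypotheses of Lemma \ref{lemma_collar}. Let $\hat g$ equal $\hat g_\delta$ on the collar and $g$ elsewhere in $M$, with $\delta$ so small that $\|\hat g-g\|_{C^0(M)}<\epsilon/2$.

Then $\hat g$ is smooth and AF, $R(\hat g)\geq0$, and (i) holds. In Fermi coordinates, the metric formed by $g_-$ and $\hat g$ coincides with $\tilde g$ on a two-sided neighborhood of $\Sigma$, so the extension is Type 1. Finally, $\hat g=g$ outside a compact subset of $W$, which gives (ii) and (iii). \qed

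\section{Equivalence of the masses for strictly outward-minimizing extensions}
\label{sec_equiv}

To prove Theorem \ref{thm_equal}, we check that both perturbations can be made to keep $\Sigma$ strictly outward-minimizing. As in \cite{HI}, competitors are sets of finite perimeter. We use their basic theory \cite{Mag}: compactness, lower semicontinuity, slicing, the divergence theorem and the isoperimetric inequality.

All metrics below agree on $\Sigma$, and $|\Sigma|$ denotes its area. For a bounded set $E\subset M$ of finite perimeter, let $A_g(E)$ be the $g$-area of the reduced boundary $\partial^*(\Omega\cup E)$. Then $\Sigma$ is \emph{strictly outward-minimizing} for $g$ if $A_g(E)>|\Sigma|$ whenever $E$ has positive volume. If such an $E$ lies in a collar whose slices have positive mean curvature, the divergence theorem applied to their unit normal gives
\begin{equation}
\label{eqn_div}
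A_g(E)\geq|\Sigma|+\int_EH(g)>|\Sigma|.
\end{equation}

The next lemma reduces the question to a collar. It is a variant of \cite[Lemma 13]{Jau} and follows the compactness strategy used there. The classical volume density argument for perimeter minimizers lets us avoid regularity theory and inverse mean curvature flow.

\begin{lemma}
\label{lemma_som}
Let $\Sigma$ be strictly outward-minimizing in an AF manifold $(M,g)$, and let $Z_t$, $0<t\leq t_1$, be its Fermi collars of width $t$. Let $g_n$ be smooth AF metrics, equal to $g$ on $\Sigma$, that converge to $g$ uniformly on $M$ and in $C^2_{-1}$ outside a compact set. Suppose $A_{g_n}(E)>|\Sigma|$ for all $n$ and all $E\subset Z_{t_1}$ of positive volume. Then $\Sigma$ is strictly outward-minimizing for $g_n$ once $n$ is large.
\end{lemma}

\begin{proof}
Choose $K=M\setminus\{r>r_0\}$, containing $Z_{t_1}$, so that the coordinate spheres of radius at least $r_0$ have positive $g_n$-mean curvature for all large $n$. By the divergence theorem, $A_{g_n}(E\cap K)<A_{g_n}(E)$ whenever $E\setminus K$ has positive volume. So if the conclusion fails along a subsequence, then along it $A_{g_n}$ has a minimizer $E_n\subset K$ of positive volume, with $A_{g_n}(E_n)\leq|\Sigma|$.

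By hypothesis, the Lipschitz function $V(t)=\vol_g(E_n\setminus Z_t)$ is positive on $[0,t_1]$. Comparing $E_n$ with $E_n\cap Z_t$ gives, for almost every $t$,
$$|\partial^*E_n\setminus Z_t|_{g_n}\leq|E_n\cap\Sigma_t|_{g_n}.$$
For large $n$, the $g$-perimeter of $E_n\setminus Z_t$ is therefore at most $3|E_n\cap\Sigma_t|_g=-3V'(t)$. The isoperimetric inequality for subsets of $K$ yields $V^{2/3}\leq-CV'$, with $C$ independent of $n$. Integrating over $[0,t_1]$, we get
$$\vol_g(E_n)=V(0)\geq\Big(\frac{t_1}{3C}\Big)^3.$$
A subsequence of $E_n$ thus converges in $L^1$ to a set $E\subset K$ of positive volume, and
$$A_g(E)\leq\liminf A_g(E_n)=\liminf A_{g_n}(E_n)\leq|\Sigma|.$$
This contradicts the assumption on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_equal}]
Since the types are nested, it suffices to show $m_B^{(1)}\leq m_B^{(3)}$. Let $(M,g_+)$ be a Type 3 admissible extension with $\Sigma$ strictly outward-minimizing. The first variation of area gives $H_+\geq0$. Apply Lemma \ref{lemma_strict} to $g_+$ with $\eta=\frac12H_--H_+$. For small $s>0$ we then have, on $\Sigma$,
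$$0<H(g_s)=(1-s)H_++\tfrac s2H_-<H_-.$$
On a thin collar, $g_s=(1+s\psi)g_+$ is a metric for every $s\in[0,1]$, and areas of surfaces are affine in $s$. As $H(g_1)=\frac12H_->0$ on $\Sigma$, we may shrink the collar so that \eqref{eqn_div} applies to $g_1$. Then
$$A_{g_s}(E)=(1-s)A_{g_+}(E)+sA_{g_1}(E)>|\Sigma|$$
for every $E$ of positive volume in the collar. By Lemma \ref{lemma_som}, $\Sigma$ is strictly outward-minimizing for $g_s$ when $s$ is small.

Fix such an $s$, set $g=g_s$, and form the Type 1 admissible extensions $\hat g_\delta$ as in section \ref{ss_proof}. By \eqref{eqn_ghat}, the slices $\Sigma_t$ satisfy
$$H(\hat g_\delta)=H(g)+\tfrac12f'\tr_{\hat g_\delta}T+O(\delta)\geq H(g)-O(\delta),$$
because $f'\geq0$ is supported where the trace is positive. Hence, for small $\delta$, \eqref{eqn_div} applies to $\hat g_\delta$ on a collar independent of $\delta$. By Lemma \ref{lemma_som} again, $\Sigma$ is strictly outward-minimizing for $\hat g_\delta$ when $\delta$ is small. Therefore
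$$m_B^{(1)}(\Omega,g_-)\leq m_{ADM}(\hat g_\delta)=m_{ADM}(g_s)=m_{ADM}(g_+)+O(s).$$
Let $s\to0$ and take the infimum over $(M,g_+)$.
\end{proof}

\end{document}
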